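\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\field}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\p}[1]{{\mathbb P^{#1}}}

\title{Universal linear representations of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the universal form of degree $d\ge2$ on $\p n$ over an arbitrary field. We ask which powers $F^r$ are determinants of homogeneous matrices whose entries are linear in the variables and polynomial in the coefficients of $F$. We show that $r$ must be a multiple of
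$$
\rho(n,d)=d^{\lfloor (n-1)/2\rfloor}\prod_{p\mid d}p^{\,v_p(n!/\lfloor n/2\rfloor!)}
$$
and that every sufficiently large multiple occurs. In particular $\rho(n,d)$ divides the rank of every relative Ulrich sheaf on the universal hypersurface, and there is no homogeneous pfaffian formula for surfaces of any degree $d\ge2$. The same results hold for every base point free linear system.
\end{abstract}

\maketitle

\section{Introduction}
A general form of degree $d\ge2$ on $\p n$ is rarely the determinant of a matrix of linear forms when $n\ge3$. On the other hand, a suitable power of any form is such a determinant: see \cite{Chi,B--H--S}. Which powers occur is closely related to the question, raised in \cite{E--S--W}, of finding the possible ranks of Ulrich sheaves. For instance, a general complex surface in $\p3$ is a linear pfaffian exactly when $d\le15$ (see \cite[Proposition 7.6]{Bea}).

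Such an existence statement does not provide a \emph{formula}, i.e. a single matrix which depends polynomially on the coefficients of the form and works for all forms. Formulas do exist in some cases. Clifford algebras give one for quadrics, pfaffian formulas for plane curves of low degree can be found in \cite{Osc}, and the construction in \cite{B--H--S} gives one with a huge exponent for all $n$ and $d$. Geometrically, one is asking for Ulrich sheaves in families. These are studied in \cite{Kr--Li,Mo--Mu}, and their minimal rank is the \emph{relative Ulrich complexity} considered in \cite{Mo--Mu}.

In this paper we determine, for all $n$ and $d$, the exponents of the homogeneous determinantal formulas, up to finitely many exceptions.

Let $g_0,\dots,g_N$ be linearly independent forms of degree $d$ on $\p n$ over a field $\field$, spanning a base point free linear system $\Lambda\cong\p N$. The main example is the complete linear system. We set
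$$
F:=c_0g_0+\dots+c_Ng_N\in T:=\field[c_0,\dots,c_N,x_0,\dots,x_n],
$$
where $T$ is bigraded by $\deg(c_i)=(1,0)$ and $\deg(x_i)=(0,1)$. We denote by $\cX\subseteq\Lambda\times\p n$ the hypersurface $F=0$.

\begin{definition}
\label{dUniversal}
A square matrix $(m_{i,j})$ over $T$ is \emph{homogeneous linear} if there are integers $a_j$, $b_i$ such that $m_{i,j}\in T_{(a_j-b_i,1)}$ for all $i,j$.

A \emph{universal linear $r$--representation} of $\Lambda$, where $r\ge1$, is a homogeneous linear matrix with determinant $F^r$. Its size is necessarily $rd$.
\end{definition}

For a prime $p$ let $v_p$ be the $p$--adic valuation, and set
\begin{equation}
\label{Rho}
\rho(n,d):=d^{\lfloor (n-1)/2\rfloor}\prod_{p\mid d}p^{\,v_p(n!/\lfloor n/2\rfloor!)}.
\end{equation}
Our main result is the following.

\begin{theorem}
\label{tMain}
Let $\Lambda$ be a base point free linear system of hypersurfaces of degree $d\ge2$ in $\p n$, with $n\ge1$, over an arbitrary field.

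If $\Lambda$ has a universal linear $r$--representation, then $\rho(n,d)$ divides $r$. Conversely, $\Lambda$ has a universal linear $r$--representation for each sufficiently large multiple $r$ of $\rho(n,d)$.
\end{theorem}

In Section \ref{sGeneral} we fix the notation and recall the facts that we need. In Section \ref{sDiagram} we solve the arithmetic problem from which the number $\rho(n,d)$ comes.

In Section \ref{sObstruction} we prove the first half of Theorem \ref{tMain} in a stronger form. Matrices may be replaced by morphisms of arbitrary vector bundles, and $\Lambda$ by a cover.

\begin{theorem}
\label{tObstruction}
Let $\Lambda$ be as in Theorem \ref{tMain}, and let $\psi\colon B\to\Lambda$ be a proper, surjective and generically finite morphism of degree $e$, with $B$ integral.

If $\cA$ and $\cB$ are vector bundles of rank $s$ on $B$ and
$$
\varphi\colon\cA\boxtimes\cO_{\p n}(-1)\longrightarrow\cB\boxtimes\cO_{\p n}
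$$
is an isomorphism outside $\cX_B:=B\times_\Lambda\cX$, then $d\rho(n,d)$ divides $es$.
\end{theorem}

A \emph{relative Ulrich sheaf of rank $r$} on $\cX_B$ is a coherent sheaf $\cE$, flat over $B$, whose fibres fit into exact sequences
\begin{equation}
\label{seqUlrich}
0\longrightarrow\cO_{\p n}(-1)^{\oplus rd}\longrightarrow\cO_{\p n}^{\oplus rd}\longrightarrow\cE_b\longrightarrow0
\end{equation}
(see \cite[Proposition 2.1]{E--S--W} for the equivalent cohomological conditions).

\begin{corollary}
\label{cUlrich}
Let $\psi\colon B\to\Lambda$ be as in Theorem \ref{tObstruction}.

If $\cX_B$ supports a relative Ulrich sheaf of rank $r$, then $\rho(n,d)$ divides $er$. In particular, the relative Ulrich complexity of $\cX\to\Lambda$ is at least $\rho(n,d)\ge d^{\lfloor(n-1)/2\rfloor}$.
\end{corollary}

As far as we know, the lower bounds previously available for general $n$ and $d$ are those obtained by restricting to a single fibre. For a smooth complex hypersurface, a bound linear in $n$ is proved in \cite{L--R--T} (see also \cite{B--E--S}). It is shown in \cite[Corollary 3.5]{D--R--V} that each Ulrich rank is divisible by
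$$
\prod_{p\mid d}p^{\lfloor \sigma/(p-1)\rfloor},\qquad \sigma=\lfloor (n-2)/2\rfloor.
$$
This number is $3^{n/4+O(1)}$ for cubics, whereas $\rho(n,3)=3^{3n/4+O(\log n)}$. It equals $1$ when all the prime factors of $d$ exceed $n$, whereas in that case $\rho(n,d)=d^{\lfloor(n-1)/2\rfloor}$. For the complete linear system one can also count parameters, obtaining $(n+1)r^2d^2\ge\binom{n+d}n$. This bound is polynomial in $n$ for fixed $d$, and for surfaces it has order $\sqrt d$, while $\rho(3,d)\ge d$.

The idea of looking for obstructions in the Grothendieck group of the complement of a hypersurface is due to \cite{Du--Is} for quadrics, and was applied to Ulrich bundles in \cite{D--R--V}. Here we apply it to the total space of the family. The classes of $\cA$ and $\cB$ are then unknown, and the point is to find exactly which ranks are compatible with some choice of them.

In Section \ref{sExistence} we prove the second half of Theorem \ref{tMain}, so the divisor $\rho(n,d)$ cannot be improved. Finally, in Section \ref{sExample} we discuss some examples. In particular, we find all the exponents for quadrics and for diagonal cubic and sextic surfaces.

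Let us also say what we do not prove. Our results concern families, and give no new bound for the Ulrich complexity of an individual hypersurface. The homogeneity in Definition \ref{dUniversal} is used in an essential way. Moreover, we do not find the smallest exponent in general, and the cokernels of the matrices constructed in Section \ref{sExistence} are annihilated by a power of $F$, but not necessarily by $F$.

\section{Notation and first results}
\label{sGeneral}
Throughout the paper $n\ge1$, $d\ge2$, and $\Lambda$, $T$, $F$, $\cX$ are as in the introduction. The hypothesis on $\Lambda$ means that the $g_i$ have no common zero over the algebraic closure of $\field$. Thus $N\ge1$ and the $g_i$ have no common factor. Since $F$ is linear in the $c_i$, it is irreducible. Hence the units of $T[F^{-1}]$ are the elements $\lambda F^m$ with $\lambda\in\field^*$ and $m\in\bZ$.

It follows that a homogeneous linear matrix of size $s\ge1$ which is invertible over $T[F^{-1}]$ has determinant $\lambda F^{s/d}$. It becomes a universal linear representation after rescaling one row. We will use this remark without further mention.

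We set
$$
U:=(\Lambda\times\p n)\setminus\cX,
$$
and denote by $\cO_U(a,b)$ the restriction of $\cO_\Lambda(a)\boxtimes\cO_{\p n}(b)$. Since $\cX$ is a very ample divisor, $U$ is a smooth affine variety, and
\begin{equation}
\label{Sections}
H^0\big(\cO_U(a,b)\big)=T[F^{-1}]_{(a,b)}.
\end{equation}

For a smooth variety $Y$ we denote by $K_0(Y)$ the Grothendieck group of vector bundles, which coincides with that of coherent sheaves. We will use the following standard facts.
\begin{itemize}
\item $K_0(\p m)=\bZ[t,t^{-1}]/(1-t)^{m+1}$, where $t=[\cO_{\p m}(-1)]$ (see \cite[\S8]{Qui}).
\item A flat morphism of smooth varieties whose fibres are affine spaces induces an isomorphism on $K_0$ (see \cite[\S7, Proposition 4.1]{Qui}).
\item Two vector bundles on an affine variety $Y$ have the same class in $K_0(Y)$ if and only if they become isomorphic after adding $\cO_Y^{\oplus m}$ for some $m$.
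\end{itemize}

\begin{proposition}
\label{pK}
We have $K_0(U)=\bZ[t,t^{-1}]/(1-t)^{n+1}$, and $[\cO_U(a,-b)]=t^{ad+b}$ for all $a,b\in\bZ$.
\end{proposition}
\begin{proof}
Over the open subset $g_i\ne0$ of $\p n$ we can use $F/g_i$ in place of $c_i$ as a homogeneous coordinate on $\Lambda$. Thus $U\to\p n$ is a Zariski locally trivial fibration with fibre $\mathbb A^N$, and it induces an isomorphism $K_0(\p n)\cong K_0(U)$. The second assertion holds because $F$ trivializes $\cO_U(1,d)$.
\end{proof}

\section{Linear diagrams}
\label{sDiagram}
In this section we study the relations in $K_0(U)$ among the classes of the line bundles $\cO_U(j,0)$ and $\cO_U(j,-1)$.

\begin{definition}
A \emph{linear diagram} is a Laurent polynomial of the form
$$
P(t)=\sum_j\beta_jt^{jd}-\sum_j\alpha_jt^{jd+1},\qquad \alpha_j,\beta_j\in\bZ,
$$
which is divisible by $(1-t)^{n+1}$. Its \emph{size} is $\vert P\vert:=\sum_j\alpha_j$.
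\end{definition}

No sign condition is imposed on the $\alpha_j$ and the $\beta_j$. Thus the sizes of the linear diagrams form a subgroup of $\bZ$.

The polynomials $P_j$ in the proof below are the solutions of the Herzog--K\"uhl equations \cite{He--Ku} for the degrees $0,1,d,d+1,\dots$. Their integrality at the primes $p\mid d$ reflects the fact that this sequence is a $p$--ordering in the sense of \cite{Bha}. We give a direct argument.

\begin{proposition}
\label{pDiagram}
The group of the sizes of the linear diagrams is generated by $d\rho(n,d)$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be this group. It suffices to compute $\Gamma\otimes\bZ_{(p)}$ for each prime $p$. By clearing denominators, this is the group of the sizes of the linear diagrams with coefficients in $\bZ_{(p)}$.

Assume first that $p\nmid d$. In $\bZ_{(p)}[t]/(t-1)^{n+1}$ the element $t^d-1$ is the product of $t-1$ and a unit. Hence its powers of exponent $0,\dots,n$ form a basis over $\bZ_{(p)}$. Thus there is a polynomial $Q$ over $\bZ_{(p)}$ such that $Q(t^d)-t$ is a linear diagram. Its size is $1$, so $\Gamma\otimes\bZ_{(p)}=\bZ_{(p)}$, as required.

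From now on let $p\mid d$. Define an increasing sequence by $z_{2i}:=id$ and $z_{2i+1}:=id+1$ for $i\ge0$. For $0\le i\le j$ set
$$
w_{i,j}:=\prod_{0\le l\le j,\ l\ne i}(z_i-z_l),\qquad P_j(t):=\sum_{i=0}^j\frac{w_{j,j}}{w_{i,j}}\,t^{z_i}.
$$

We claim that $P_j$ has coefficients in $\bZ_{(p)}$. Let $a:=\lfloor j/2\rfloor$. If $i$ and $l$ have different parities, then $z_i-z_l\equiv\pm1\pmod d$ is a unit of $\bZ_{(p)}$. Suppose that $m+1$ of the indices $0,\dots,j$ have the parity of $i$, so that $m\le a$, and let $h:=\lfloor i/2\rfloor$. The corresponding factors of $w_{i,j}$ have product $\pm d^mh!(m-h)!$, which divides $d^aa!$. When $i=j$ we have $h=m=a$. Therefore
\begin{equation}
\label{Valuation}
v_p(w_{i,j})\le v_p(w_{j,j})=v_p(d^aa!),
\end{equation}
and the claim follows.

The leading term of $P_j$ is $t^{z_j}$. Thus the $P_j$ form a basis of the free $\bZ_{(p)}$--module generated by the $t^{z_i}$. By Lagrange interpolation, if $q(z)$ is a polynomial of degree at most $j$, then $\sum_iq(z_i)/w_{i,j}$ is its coefficient of $z^j$. Taking $q(z)=z(z-1)\cdots(z-m+1)$ for $0\le m\le j$, we see that $P_j$ vanishes at $t=1$ to order exactly $j$. Hence the linear diagrams over $\bZ_{(p)}$ without negative powers of $t$ are exactly the linear combinations of the $P_j$ with $j\ge n+1$. Multiplication by $t^d$ does not change the size, so $\Gamma\otimes\bZ_{(p)}$ is generated by the $\vert P_j\vert$ with $j\ge n+1$.

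We now compute these numbers. Let $b:=\lfloor(j-1)/2\rfloor$, so that $a+b=j-1$. The integers $z_0,\dots,z_j$ are $0,d,\dots,ad$ together with $1,1+d,\dots,1+bd$. Set
$$
G(z):=\prod_{i=0}^a\frac1{z-id},
$$
and let $\Delta$ be the difference operator $(\Delta G)(z):=G(z+d)-G(z)$. Induction on $m$ gives
$$
(\Delta^mG)(z)=(-d)^m\frac{(a+m)!}{a!}\prod_{i=-m}^a\frac1{z-id}.
$$
Consequently
\begin{align*}
-\frac{\vert P_j\vert}{w_{j,j}}&=\sum_{h=0}^b\frac{(-1)^{b-h}\,G(1+hd)}{d^b\,h!\,(b-h)!}=\frac{(\Delta^bG)(1)}{d^b\,b!}\\
&=(-1)^b\binom{a+b}b\prod_{i=-b}^a\frac1{1-id}.
\end{align*}
The last product is a unit of $\bZ_{(p)}$. Combining this equality with \eqref{Valuation}, we obtain
$$
v_p(\vert P_j\vert)=v_p(\gamma_{j-1}),\qquad\text{where}\quad\gamma_i:=d^{\lceil i/2\rceil}\frac{i!}{\lfloor i/2\rfloor!}.
$$
Since $\gamma_{2m}=2\gamma_{2m-1}$ and $\gamma_{2m+1}=(2m+1)d\,\gamma_{2m}$, each $\gamma_i$ divides the next one. Thus $\Gamma\otimes\bZ_{(p)}$ is generated by $\gamma_n$. Equality \eqref{Rho} gives $v_p(\gamma_n)=v_p(d\rho(n,d))$, which completes the proof.
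\end{proof}

\section{The obstruction}
\label{sObstruction}
In this section we prove Theorem \ref{tObstruction} and its corollary.

\medbreak
\noindent{\it Proof of Theorem \ref{tObstruction}.}
Let $U_B:=B\times_\Lambda U$, and let $\psi_U\colon U_B\to U$ be the projection. The restriction of $\varphi$ to $U_B$ is an isomorphism, and we apply $R^i\psi_{U*}$ to it. Since $U\to\Lambda$ is flat, flat base change and the projection formula give isomorphisms
\begin{equation}
\label{Push}
\big(R^i\psi_*\cA\boxtimes\cO_{\p n}(-1)\big)\big\vert_U\cong\big(R^i\psi_*\cB\boxtimes\cO_{\p n}\big)\big\vert_U
\end{equation}
for each $i\ge0$. In $K_0(\Lambda)$ we can write
$$
\sum_i(-1)^i[R^i\psi_*\cA]=\sum_j\alpha_j[\cO_\Lambda(j)],\qquad \sum_i(-1)^i[R^i\psi_*\cB]=\sum_j\beta_j[\cO_\Lambda(j)]
$$
for suitable integers $\alpha_j$ and $\beta_j$. The morphism $\psi$ is finite of degree $e$ over a dense open subset of $\Lambda$. Computing ranks, we deduce that $\sum_j\alpha_j=es$.

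Isomorphisms \eqref{Push} and Proposition \ref{pK} imply that $\sum_j\beta_jt^{jd}-\sum_j\alpha_jt^{jd+1}$ is divisible by $(1-t)^{n+1}$. Thus it is a linear diagram of size $es$, and the statement follows from Proposition \ref{pDiagram}.
\qed
\medbreak

\noindent{\it Proof of Corollary \ref{cUlrich}.}
We regard the relative Ulrich sheaf $\cE$ as a sheaf on $B\times\p n$, and denote by $\pi$ the projection onto $B$. Sequence \eqref{seqUlrich} yields $h^0\big(\cE_b\big)=rd$ and $h^i\big(\cE_b\big)=0$ for $i\ge1$. By cohomology and base change, $\cB:=\pi_*\cE$ is locally free of rank $rd$, and $\pi^*\cB\to\cE$ restricts on each fibre to the surjection in \eqref{seqUlrich}.

The kernel $\cK$ of this map is then flat over $B$, with fibres $\cO_{\p n}(-1)^{\oplus rd}$. For the same reason as above, $\cA:=\pi_*(\cK(1))$ is locally free of rank $rd$, and $\cK\cong\cA\boxtimes\cO_{\p n}(-1)$. Now Theorem \ref{tObstruction} applies to the inclusion $\cK\to\pi^*\cB$, with $s=rd$.
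\qed
\medbreak

\section{Existence of universal linear representations}
\label{sExistence}
In this section we show that linear diagrams are the only obstruction for large exponents. We start from a single representation whose inverse has enough entries. It is given by the generalized Clifford algebra construction of \cite{Chi,B--H--S}, which we recall in order to keep track of the degrees.

\begin{proposition}
\label{pClifford}
There is a homogeneous linear matrix $D$, with column degrees $a_j$ and row degrees $b_i$, having the following properties.
\begin{enumerate}
\item $D^d=F\cdot I$.
\item There is an index $o$ with $b_o=0$ and, for each monomial $m$ of degree $d-1$ in $x_0,\dots,x_n$, an index $\nu(m)$ with $a_{\nu(m)}=1$, such that the entry of $D^{-1}$ in position $(\nu(m),o)$ is $m/F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a total order on the set of words $w=(w_1,\dots,w_d)\in\{0,\dots,n\}^d$, and write
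$$
F=\sum_wF_w\,x_{w_1}\cdots x_{w_d},
$$
where the $F_w$ are linear forms in the $c_i$, possibly zero.

Let $R:=\field[z]/(\Phi_d(z))$, where $\Phi_d$ is the $d^{\textrm{th}}$ cyclotomic polynomial, and let $\zeta\in R$ be the class of $z$. Let $V$ be the free module over $R\otimes_\field T$ with basis $e_0,\dots,e_{d-1}$. Define endomorphisms $Z$ and $D_w$ of $V$ by $Ze_i:=\zeta^ie_i$ and
$$
D_we_i:=x_{w_{i+1}}e_{i+1}\quad(0\le i\le d-2),\qquad D_we_{d-1}:=F_w\,x_{w_d}e_0.
$$
Then $Z^d=I$, $ZD_w=\zeta D_wZ$ and $D_w^d=F_wx_{w_1}\cdots x_{w_d}I$.

Consider the tensor product of copies of $V$ indexed by the words. On it we set
$$
E_w:=Z\otimes\dots\otimes Z\otimes D_w\otimes I\otimes\dots\otimes I,\qquad D:=\sum_wE_w,
$$
where $D_w$ acts on the factor indexed by $w$. We have $E_{w'}E_w=\zeta E_wE_{w'}$ for $w<w'$. The Gaussian binomial coefficients $\binom di_z$ with $0<i<d$ are divisible by $\Phi_d$ in $\bZ[z]$. Hence the $q$--binomial theorem and induction on the number of summands give $D^d=\sum_wE_w^d=F\cdot I$.

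We regard $D$ as a matrix over $T$ with respect to the basis $\zeta^le_\nu$. Here $0\le l<\deg(\Phi_d)$ and $e_\nu=\bigotimes_we_{\nu_w}$, with $0\le\nu_w\le d-1$. Let $\vert\nu\vert:=\sum_w\nu_w$. A non--zero entry of $D$ either raises $\vert\nu\vert$ by $1$ and has bidegree $(0,1)$, or lowers it by $d-1$ and has bidegree $(1,1)$. Thus $D$ is homogeneous linear, if we give $\zeta^le_\nu$ the column degree $\lfloor(\vert\nu\vert+1)/d\rfloor$ and the row degree $\lfloor\vert\nu\vert/d\rfloor$.

Let $o$ be the index of $e_0\otimes\dots\otimes e_0$. Given $m$, choose a word $w$ with $m=x_{w_1}\cdots x_{w_{d-1}}$. Let $\nu(m)$ be the index of the tensor having $e_{d-1}$ in the factor $w$ and $e_0$ elsewhere. Then $b_o=0$ and $a_{\nu(m)}=1$. In the expansion of $D^{d-1}$ only $E_w^{d-1}$ contributes to the entry in position $(\nu(m),o)$, and its contribution is $m$. Since $D^{-1}=F^{-1}D^{d-1}$, the second assertion follows.
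\end{proof}

We fix such a matrix $D$ and denote its size by $s_0$. We extend the term \emph{homogeneous linear} to square matrices over $T[F^{-1}]$, using the same condition on bidegrees.

The next proposition removes denominators by means of Schur complements. It is a variant of the linearization trick going back to \cite{Hig}.

\begin{proposition}
\label{pLinearization}
Let $\varphi$ be a homogeneous linear matrix of size $s$ over $T[F^{-1}]$.

Then there are an integer $k\ge0$ and a homogeneous linear matrix $M$ of size $s+ks_0$ over $T$ such that $\det(M)=\det(D)^k\det(\varphi)$.
\end{proposition}
\begin{proof}
Let $a'_j$ and $b'_i$ be the column and row degrees of $\varphi$. Write each entry $\varphi_{i,j}$ as a sum of terms $u/F^h$ of bidegree $(a'_j-b'_i,1)$, where $u$ is a scalar multiple of a monomial of $T$ and $h\ge0$. We argue by induction on the sum $k$ of the exponents $h$ over all the terms of all the entries. If $k=0$ we take $M=\varphi$.

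Otherwise some entry $\varphi_{i,j}$ contains a term $u/F^h$ with $h\ge1$. The degree of $u$ in $x_0,\dots,x_n$ is $hd+1$. Thus we can write
$$
\frac u{F^h}=\theta\cdot\frac mF\cdot\ell,\qquad \theta=\frac{u'}{F^{h-1}},
$$
where $\ell$ is one of $x_0,\dots,x_n$, $m$ is a monomial of degree $d-1$ in these variables, and $u'$ is a scalar multiple of a monomial. The bidegree of $\theta$ is $(a'_j-b'_i+1,1)$.

Let $\varphi'$ be obtained from $\varphi$ by deleting the term $u/F^h$, and set
$$
\widetilde\varphi:=\begin{pmatrix}D&P\\ Q&\varphi'\end{pmatrix}.
$$
Here the only non--zero entry of $P$ is $\ell$, in position $(o,j)$, and the only non--zero entry of $Q$ is $-\theta$, in position $(i,\nu(m))$. If we add $a'_j$ to all the row and column degrees of $D$, then row $o$ has degree $a'_j$ and column $\nu(m)$ has degree $a'_j+1$. Hence $\widetilde\varphi$ is homogeneous linear.

Proposition \ref{pClifford} gives $\varphi'-QD^{-1}P=\varphi$, so that $\det(\widetilde\varphi)=\det(D)\det(\varphi)$. The matrix $\widetilde\varphi$ has size $s+s_0$, and the sum of its exponents is $k-1$. The statement follows by induction.
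\end{proof}

We can now prove our main result.

\medbreak
\noindent{\it Proof of Theorem \ref{tMain}.}
A universal linear $r$--representation defines a morphism
$$
\bigoplus_j\cO_\Lambda(-a_j)\boxtimes\cO_{\p n}(-1)\longrightarrow\bigoplus_i\cO_\Lambda(-b_i)\boxtimes\cO_{\p n}
$$
between bundles of rank $rd$, which is an isomorphism on $U$. Theorem \ref{tObstruction} with $B=\Lambda$ shows that $\rho(n,d)$ divides $r$.

For the converse, let $\Sigma$ be the set of the sizes of the universal linear representations. It is closed under addition, as one sees by taking block diagonal matrices. It contains $s_0$, and we have just shown that it consists of multiples of $d\rho(n,d)$. An additive semigroup of positive integers contains all the sufficiently large multiples of its greatest common divisor. Thus it suffices to find an element of $\Sigma$ which is congruent to $d\rho(n,d)$ modulo $s_0$.

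The matrix $D$ defines an isomorphism $\cA_0\to\cB_0$ on $U$, where $\cA_0$ is a sum of $s_0$ line bundles of the form $\cO_U(j,-1)$ and $\cB_0$ is a sum of $s_0$ line bundles of the form $\cO_U(j,0)$. By Proposition \ref{pK}, their multiplicities give a linear diagram $P_D$ of size $s_0$, whose $\alpha_j$ and $\beta_j$ are non--negative.

By Proposition \ref{pDiagram} there is a linear diagram of size $d\rho(n,d)$. Adding to it finitely many diagrams of the form $t^{ld}P_D$, with $l\in\bZ$, we obtain a linear diagram whose $\alpha_j$ and $\beta_j$ are all non--negative and whose size $s$ is congruent to $d\rho(n,d)$ modulo $s_0$. By Proposition \ref{pK}, the rank $s$ bundles
$$
\cA_1:=\bigoplus_j\cO_U(j,-1)^{\oplus\alpha_j},\qquad \cB_1:=\bigoplus_j\cO_U(j,0)^{\oplus\beta_j}
$$
have the same class in $K_0(U)$. Since $U$ is affine, there is $m\ge1$ such that $\cA_1\oplus\cO_U^{\oplus m}\cong\cB_1\oplus\cO_U^{\oplus m}$.

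The bundle $\cO_U$ is a direct summand of $\cB_0$, because $b_o=0$. We deduce that
$$
\cA_1\oplus\cA_0^{\oplus m}\cong\cA_1\oplus\cB_0^{\oplus m}\cong\cB_1\oplus\cB_0^{\oplus m}.
$$
By equality \eqref{Sections}, this isomorphism is given by a homogeneous linear matrix $\varphi$ of size $s+ms_0$ over $T[F^{-1}]$, which is invertible over that ring. Proposition \ref{pLinearization} turns $\varphi$ into a homogeneous linear matrix over $T$ of size $s+(m+k)s_0$, still invertible over $T[F^{-1}]$. Thus $s+(m+k)s_0\in\Sigma$, and the proof is complete.
\qed
\medbreak

\section{Examples of universal linear representations}
\label{sExample}
The first values of $\rho(n,d)$ are the following.
$$
\begin{array}{c|ccccc}
 &n=2&n=3&n=4&n=5&n=6\\ \hline
d=2&2&4&8&16&32\\
d=3&1&9&9&27&27\\
d=4&2&8&16&64&128\\
d=5&1&5&5&125&125\\
d=6&2&36&72&432&864
\end{array}
$$

\begin{example}
\label{ePfaffian}
If $n\ge3$, then $\rho(n,d)\ge4$ for each $d\ge2$. Thus $F$ is neither the determinant nor the pfaffian of a homogeneous linear matrix. This applies in particular to surfaces of degree at most $15$, although over $\mathbb C$ the general one is a linear pfaffian.

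More generally, let $n\ge3$ and let $d$ be odd. By Corollary \ref{cUlrich}, a relative Ulrich sheaf of rank two can exist only over covers $B\to\Lambda$ whose degree is divisible by $d^{\lfloor(n-1)/2\rfloor}$.
\end{example}

\begin{example}
\label{eQuadric}
Let $d=2$. Since $v_2(n!)=\lfloor n/2\rfloor+v_2(\lfloor n/2\rfloor!)$, we have $\rho(n,2)=2^{n-1}$.

Write $F=\sum_ix_iy_i$ with $y_i\in T_{(1,1)}$. On the exterior algebra of $T^{n+1}$, consider the sum of the exterior product with $(x_0,\dots,x_n)$ and the contraction with $(y_0,\dots,y_n)$. Its square is $F$. Its component from the odd part to the even part has size $2^n$. This component is homogeneous linear, if we give degree $j+1$ to the columns in $\bigwedge^{2j+1}$ and degree $j$ to the rows in $\bigwedge^{2j}$.

Thus the exponents of the universal linear representations are exactly the positive multiples of $2^{n-1}$, and the classical Clifford formula is optimal.
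\end{example}

\begin{example}
\label{eDiagonal}
Let $\field=\mathbb C$ and $F=c_0x_0^d+\dots+c_nx_n^d$. We repeat the construction in Proposition \ref{pClifford}, using a primitive root of unity $\zeta\in\mathbb C$ and only the $n+1$ constant words. The operator $D$ so obtained satisfies $D^d=F\cdot I$ and raises $\vert\nu\vert$ by $1$ modulo $d$. Its component from $\vert\nu\vert\equiv0$ to $\vert\nu\vert\equiv1$ has size $d^n$, so it gives a universal linear $d^{n-1}$--representation.

Hence the smallest exponent lies between $d^{\lfloor(n-1)/2\rfloor}$ and $d^{n-1}$. If $n=3$ and $d\in\{3,6\}$, then $\rho(3,d)=d^2$. Thus for diagonal cubic and sextic surfaces the exponents are exactly the positive multiples of $9$ and $36$ respectively.

On the other hand, each single diagonal surface is determinantal. Indeed, its equation is a sum of two binary forms, hence of two products of linear forms, so it is the determinant of a cyclic bidiagonal matrix.
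\end{example}

\begin{example}
\label{eCurve}
The words ``sufficiently large'' cannot be removed from Theorem \ref{tMain}. Let $\Lambda$ be the complete linear system of plane curves of odd degree $d\ge3$, so that $\rho(2,d)=1$.

The cokernel of a universal linear $1$--representation would give a line bundle $\cL$ on the generic curve with $h^0\big(\cL(-1)\big)=0$ and $h^0\big(\cL\big)=d$. Since $\cX$ is a projective bundle over $\p2$, the Picard group of the generic curve is generated by $\cO(1)$. Thus $\cL\cong\cO(j)$ with $j\le0$, whence $h^0\big(\cL\big)\le1$, a contradiction.
\end{example}

The examples above lead to the following question.

\begin{question}
What is the smallest exponent of a universal linear representation of the complete linear system? Is each sufficiently large multiple of $\rho(n,d)$ the rank of a relative Ulrich sheaf on $\cX$?
\end{question}

\end{document}
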